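\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\rloc}{\mathrm{rloc}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1:}}
\allowdisplaybreaks

\begin{document}

\title{Embeddings of Kondratiev spaces: the full range of parameters and arbitrary singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all embeddings of Kondratiev spaces with $p<\infty$ on a bounded Lipschitz domain into Besov and Triebel-Lizorkin spaces. The singular set may be any closed subset of the boundary, and all limiting cases are included. For an arbitrary closed singular set of measure zero, which may also lie inside the domain, we show that $\K^m_{a,p}(D)\hookrightarrow F^m_{\tau,2}(D)$ holds exactly when $\tau\le p$ and $\rho^{a-m}\in L_r(D)$, where $1/r=1/\tau-1/p$ and $\rho$ is the distance to the singular set. This removes the lower bound on $m$ and the piecewise smoothness from a theorem of Hansen, Scharf and Schneider, and it proves their conjecture on small smoothness.
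\end{abstract}

\noindent{\bf Keywords:} Kondratiev spaces, Besov regularity, Triebel-Lizorkin spaces, refined localization, moment conditions.

\medskip
\noindent{\bf AMS Subject Classification:} Primary 46E35; Secondary 35B65, 42B35.

\tableofcontents

\section{Introduction}

Two kinds of function spaces meet in the analysis of adaptive methods for elliptic problems on a nonsmooth domain $D\subset\R^d$. Shift theorems place the solution in a Kondratiev space, with norm
\begin{equation}\label{Knorm}
 \|u|\K^m_{a,p}(D)\|^p=\sum_{|\alpha|\le m}\int_D|\rho^{|\alpha|-a}\partial^\alpha u|^p\,dx,
 \qquad \rho=\min(1,\dist(\cdot,S)),
\end{equation}
where $S$ is the singular set. Rates of nonlinear approximation, in contrast, are read off from Besov and Triebel-Lizorkin spaces whose integrability $\tau$ is often below $1$. Passing from the first kind to the second raises the following

\medskip
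\textbf{Question:} \textit{For which parameters and which singular sets is a Kondratiev space embedded in $B^s_{\tau,q}(D)$ or $F^s_{\tau,q}(D)$?}
\medskip

The subject goes back to Dahlke and DeVore \cite{DD}. Hansen \cite{H1,H2} treated intersections $\K^m_{a,p}\cap B^s_{p,\infty}$ on polyhedral domains. For $S=\partial D$ and $p\ge2$, sufficient conditions without an intersection are due to Cioica, Kim, Lee and Lindner \cite{CKLL}. The closest result is that of Hansen, Scharf and Schneider \cite[Theorem 4.12]{HSS}. Let $D$ be a bounded Lipschitz domain with piecewise smooth boundary and singular set of dimension $\delta$. Let $m\in\N$, $1<p<\infty$ and
\begin{equation}\label{restriction}
 m>\sigma_\tau:=d\,(1/\tau-1)_+ .
\end{equation}
They show that $\K^m_{a,p}(D)\hookrightarrow F^m_{\tau,2}(D)$ is equivalent to
\begin{equation}\label{old}
 \tau<p,\quad m-a<(d-\delta)\Big(\frac1\tau-\frac1p\Big),\qquad\text{or}\qquad \tau=p,\quad m\le a.
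\end{equation}
Their proof passes through the refined localization space $F^{m,\rloc}_{\tau,2}(\R^d\setminus\R^\ell)$. They conjecture that the embedding into this space has a counterpart without \eqref{restriction}, and note that this calls for an extension of its definition and of its characterization by a weighted norm \cite[Remark 4.11]{HSS}. Fractional smoothness, and embeddings within the Kondratiev scale, are studied for domains of polyhedral type in \cite{HS1,HS2}.

We consider $D=G\setminus S$, where $G$ is a bounded Lipschitz domain and $S$ is closed. There are three results.
\begin{itemize}
\item \textbf{All parameters.} For every closed $S\subset\partial G$, Theorem \ref{thm-boundary} answers the Question for all $s,\tau,q$ and both scales. It allows fractional $m$ and $0<p<\infty$.
\item \textbf{All singular sets.} For $m\in\N$, $1<p<\infty$, $0<\tau<\infty$ and every closed null set $S$,
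\begin{equation}\label{new}
 \K^m_{a,p}(D)\hookrightarrow F^m_{\tau,2}(D)\iff \tau\le p\ \text{ and }\ \rho^{a-m}\in L_r(D),\quad \frac1r=\frac1\tau-\frac1p .
\end{equation}
This is a special case of Theorem \ref{thm-general}. It remains true when $|S|>0$, and hence on every bounded open set with the distance to the boundary as weight, except for the single value $m=\sigma_\tau$. There it can fail (Proposition \ref{prop-counter}).
\item \textbf{The conjecture.} The conjectured embedding holds (Corollary \ref{cor-conj}). The weighted characterization extends precisely when $\sigma_\tau-m\notin\N_0$ (Theorem \ref{thm-rloc}).
\end{itemize}

Under \eqref{restriction} our sufficiency proof is that of \cite{HSS}: localize to Whitney cubes and apply H\"older's inequality. Without \eqref{restriction} the local pieces need vanishing moments. Correcting moments outside the domain is a known device, see \cite{Tr08} for thick domains and Miyachi \cite{Mi} for Hardy spaces. For Hardy spaces $H^\tau$ it is also known that arbitrary open sets admit an extension when $\sigma_\tau\notin\N_0$, whereas integer values require geometric conditions, see \cite{Mi} and Shaabani \cite{Sh}. The same obstruction occurs here when $\sigma_\tau-m\in\N_0$. The main new step overcomes it without any geometric condition. We move the moments of critical order up the dyadic tree, and show that the necessary condition $\rho^{a-m}\in L_r(D)$ already pays for this.

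Section \ref{sec-spaces} introduces the spaces. Section \ref{sec-local} develops localization for small smoothness. Section \ref{sec-emb} contains the necessary conditions, the embedding theorems and the counterexample.

\section{Function spaces}\label{sec-spaces}

Dyadic cubes are the sets $I=2^{-j}(\nu+[0,1)^d)$ with $j\in\N_0$ and $\nu\in\mathbb Z^d$. We write $j_I=j$, $l_I=2^{-j}$, $x_I$ for the center, and $cI$ for the closed concentric cube of side $cl_I$. We put
\[
 T_If=f\big((\cdot-x_I)/l_I\big),\qquad \sigma_{\tau,q}=\max(\sigma_\tau,\sigma_q).
\]
We fix $0\le\eta\in C_0^\infty(B(0,\frac12))$ with $\int\eta=1$.

\subsection{Besov and Triebel-Lizorkin spaces}

Let $A\in\{B,F\}$, $s\in\R$ and $0<\tau,q\le\infty$, with $\tau<\infty$ if $A=F$. We write $A^s_{\tau,q}$ for the Fourier-analytic space on $\R^d$. For an open set $O$, the space $A^s_{\tau,q}(O)\subset\mathcal D'(O)$ is defined by restriction, with the quotient quasi-norm. We use the following facts.

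\emph{Local means} (\cite[2.4.6, 2.5.3]{Tr92}, \cite{Ry}). Let $\phi_0\in C_0^\infty(B(0,\varepsilon))$ with $\varepsilon\le1$ and $\int\phi_0\neq0$. Let $\phi=\Delta^M\phi_0$ with $M$ large, and $\phi_n=2^{nd}\phi(2^n\cdot)$ for $n\ge1$. Then
\[
 \|f|F^s_{\tau,q}\|\sim\|(2^{ns}\phi_n*f)_{n\ge0}|L_\tau(\ell_q)\|,\qquad
 \|f|B^s_{\tau,q}\|\sim\|(2^{ns}\phi_n*f)_{n\ge0}|\ell_q(L_\tau)\|.
\]
We choose $\phi_0$ so that $\phi(0)\ne0$.

\emph{Wavelets} (\cite[Theorem 1.20]{Tr08}). Take a sufficiently smooth Daubechies system, normalized by $\psi_I=\psi(2^j\cdot-\nu)$. The same equivalences hold with $\sum_{j_I=n}|c_I(f)|\chi_I$ in place of $\phi_n*f$. Here $c_I(f)=|I|^{-1}\langle f,\psi_I\rangle$, and one also sums over the types of wavelets, including the scaling function at level $0$. In test functions we use one fixed type.

\emph{Embeddings} (see \cite{ST}). We have $B^s_{\tau,\min(\tau,q)}\hookrightarrow F^s_{\tau,q}\hookrightarrow B^s_{\tau,\max(\tau,q)}$. If $p<\tau$ and $m-d/p=s-d/\tau$, then
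\begin{equation}\label{sobolev}
 F^m_{p,\infty}\hookrightarrow F^s_{\tau,q},\qquad F^m_{p,\infty}\hookrightarrow B^s_{\tau,p},\qquad B^m_{p,q}\hookrightarrow B^s_{\tau,q}.
\end{equation}
If $O$ is bounded and $\tau\le p$, then $A^s_{p,q}(O)\hookrightarrow A^s_{\tau,q}(O)$.

Finally let $s>0$ and $f\in F^s_{\tau,q}$. Its Littlewood-Paley pieces satisfy $\|f_n|L_\tau\|\lesssim2^{-ns}\|f|F^s_{\tau,q}\|$, and the differences $f_n(\cdot+y)-f_n$ gain a factor $\min(1,2^n|y|)$. If $f$ is locally integrable on $O$, then $\sum f_n=f$ a.e.\ in $O$. Fatou's lemma therefore gives
\begin{equation}\label{Ltau}
 \|f|L_\tau(O)\|\lesssim\|f|F^s_{\tau,q}\|,
\end{equation}
and, if $O=\R^d$ and $0<\vartheta<\min(1,s)$,
\begin{equation}\label{diff}
 \|f(\cdot+y)-f|L_\tau\|\lesssim|y|^\vartheta\|f|F^s_{\tau,q}\|.
\end{equation}

The next lemma is standard, cf.\ \cite{ST}.

\begin{lemma}\label{lem-local}
Let $m\in\R$, $0<p<\infty$, $0<v\le\infty$ and $\varkappa=m-s-d(\frac1p-\frac1\tau)_+$. For a ball $O$, the embedding $F^m_{p,v}(O)\hookrightarrow A^s_{\tau,q}(O)$ is equivalent to
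\begin{equation}\label{L}
 \varkappa>0,\quad\text{or}\quad\varkappa=0\ \text{ and }\ q\ge
 \begin{cases}
 v,&A=F,\ \tau\le p,\\
 0,&A=F,\ \tau>p,\\
 \max(\tau,v),&A=B,\ \tau\le p,\\
 p,&A=B,\ \tau>p.
 \end{cases}\tag{L}
\end{equation}
\end{lemma}

\begin{proof}
Sufficiency follows from the embeddings above. For necessity fix a dyadic cube $J$ with $2J\subset O$, and let $g_n=2^{-nm}\sum_{I\subset J,\,j_I=n}\psi_I$ for large $n$. Testing with single wavelets and with $g_n$ gives $\varkappa\ge0$.

Let $\varkappa=0$ and $\tau\le p$. A sum of $N=2^i$ different $g_n$ gives $N^{1/q}\lesssim N^{1/v}$. If $J$ is cut into $N$ congruent slabs and each of the $N$ levels is kept on its own slab only, we get $N^{1/q-1/\tau}\lesssim1$ for $A=B$. Finally let $\varkappa=0$, $\tau>p$ and $A=B$. Then $N$ normalized wavelets with disjoint cubes of different levels give $N^{1/q}\lesssim N^{1/p}$.
\end{proof}

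By means of a cut-off function, \eqref{L} implies $\|f|A^s_{\tau,q}\|\lesssim\|f|F^m_{p,v}\|$ for all $f$ supported in $U:=[-\frac32,\frac32]^d$.

\subsection{Kondratiev spaces}

Throughout, $G$ is a bounded Lipschitz domain, $S\subset\R^d$ is closed,
\[
 \Omega=\R^d\setminus S,\qquad D=G\setminus S,\qquad\text{and}\quad S\cap\overline D\neq\emptyset .
\]
If $S\subset\partial G$, then $D=G$. Any nonempty bounded open set $D$ arises with $S=\R^d\setminus D$ and $G$ a large ball.

Let $\W^*$ consist of the maximal dyadic cubes $Q$ with $\dist(Q,S)\ge4\sqrt d\,l_Q$. They partition $\Omega$. We have $\rho\sim l_Q$ on $4Q$, so the cubes $4Q$ have bounded overlap. Let $(\varphi_Q)$ be a smooth resolution of unity on $\Omega$, with $\supp\varphi_Q$ in the interior of $2Q$ and $|\partial^\alpha\varphi_Q|\lesssim l_Q^{-|\alpha|}$. Put
\[
 \W=\{Q\in\W^*:2Q\cap G\ne\emptyset\},\qquad \W_j=\{Q\in\W:j_Q=j\},\qquad N_j=\#\W_j .
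\]
Each $N_j$ is finite, and $\W$ is infinite. We have $\dist(x_Q,S)\lesssim l_Q$ for all $Q\in\W^*$ with $l_Q<1$ and, since $G$ is bounded, for all $Q\in\W$. By the interior cone condition, every dyadic cube $I$ satisfies
\begin{equation}\label{cork}
 2I\cap G\neq\emptyset\ \Longrightarrow\ 3I\cap G\text{ contains a ball of radius }\sim l_I .
\end{equation}

For other constructions of spaces of fractional order we refer to \cite{Lo,HS1}. The following form suits our purpose.

\begin{definition}
Let $m,a\in\R$, $0<p<\infty$ and $0<v\le\infty$. The space $\K^m_{a,p,v}(D)$ consists of all $u\in\mathcal D'(D)$ which have a representation
\begin{equation}\label{rep}
 u=\sum_{Q\in\W}T_Qf_Q\ \text{ in }D,\qquad \supp f_Q\subset U,\qquad t_Q:=l_Q^{d/p-a}\|f_Q|F^m_{p,v}\|,
\end{equation}
with $t=(t_Q)\in\ell_p$. Its quasi-norm is the infimum of $\|t|\ell_p\|$.
\end{definition}

\begin{lemma}\label{lem-K}
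For $m\in\N_0$ and $1<p<\infty$, the space $\K^m_{a,p,2}(D)$ is the space $\K^m_{a,p}(D)$ given by \eqref{Knorm}, with equivalent norms.
\end{lemma}

\begin{proof}
Recall that $F^m_{p,2}=W^m_p$. Scaling and bounded overlap give $\|u|\K^m_{a,p}(D)\|\lesssim\|t|\ell_p\|$ for every representation \eqref{rep}.

Conversely, let $u\in\K^m_{a,p}(D)$ and $G_Q=l_Q^{-1}(G-x_Q)$. Extend $\varphi_Qu$ by zero to $G$. Then
\[
 l_Q^{d-ap}\|T_Q^{-1}(\varphi_Qu)|W^m_p(G_Q)\|^p\lesssim\sum_{|\alpha|\le m}\int_{2Q\cap D}|\rho^{|\alpha|-a}\partial^\alpha u|^p\,dx .
\]
The domains $G_Q$ are dilates of $G$ by factors at least $1$. So they satisfy the hypotheses of Stein's extension theorem \cite[VI.3]{St} with the same constants. Extend $T_Q^{-1}(\varphi_Qu)$ to $\R^d$, and multiply by a fixed cut-off function which is supported in $U$ and equals $1$ on $[-1,1]^d$. This yields \eqref{rep} with $\|t|\ell_p\|\lesssim\|u|\K^m_{a,p}(D)\|$.
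\end{proof}

\subsection{Refined localization spaces}

\begin{definition}
For $s\in\R$, $0<\tau<\infty$ and $0<q\le\infty$, the space $F^{s,\rloc}_{\tau,q}(\Omega)$ consists of all $u\in\mathcal D'(\Omega)$ with
\[
 \|u|F^{s,\rloc}_{\tau,q}(\Omega)\|^\tau=\sum_{Q\in\W^*}l_Q^{d-s\tau}\|T_Q^{-1}(\varphi_Qu)|F^s_{\tau,q}\|^\tau<\infty .
\]
\end{definition}

For $s>\sigma_{\tau,q}$ the summands are equivalent to $\|\varphi_Qu|F^s_{\tau,q}\|^\tau$, by homogeneity \cite[Theorem 2.11]{Tr08}. In that range these are Triebel's spaces, as used in \cite{HSS}.

\section{Localization for small smoothness}\label{sec-local}

In this section $F=F^s_{\tau,q}$.

\subsection{Sums of rescaled distributions}

The proof of the following lemma uses the maximal function technique of atomic decompositions \cite{FJ}.

\begin{lemma}\label{lem-sum}
Let $N\in\N_0$ satisfy $s+N>\sigma_{\tau,q}$, and fix $R>0$ and $0<\varepsilon\le1$. Let $Q$ run through finitely many disjoint dyadic cubes. Let $h_Q\in F$ be supported in $B(0,R)$, with vanishing moments of all orders less than $N$. If the sets $E_Q=\supp T_Qh_Q+B(0,\varepsilon l_Q)$ have bounded overlap, then
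\[
 \Big\|\sum_QT_Qh_Q\Big|F\Big\|^\tau\lesssim\sum_Ql_Q^{d-s\tau}\|h_Q|F\|^\tau .
\]
\end{lemma}

\begin{proof}
We split the local means into the terms with $n>j_Q$ and those with $n\le j_Q$. For $n>j_Q$, the function $\phi_n*T_Qh_Q=T_Q(\phi_{n-j_Q}*h_Q)$ is supported in $E_Q$. Bounded overlap and a change of variables give the bound for these terms.

For $n\le j_Q$ write
\[
 \phi_n*T_Qh_Q(x)=l_Q^d\,\langle h_Q,\phi_n(x-x_Q-l_Q\,\cdot)\rangle .
\]
Subtract from the test function its Taylor polynomial of degree $N-1$ at $0$. On $B(0,R+1)$ every derivative of the remainder is $O(2^{nd}(2^nl_Q)^N)$. Since $F\hookrightarrow\mathcal S'$,
\[
 |\phi_n*T_Qh_Q(x)|\lesssim(2^nl_Q)^{d+N}\|h_Q|F\| .
\]
The left-hand side vanishes unless $|x-x_Q|\lesssim2^{-n}$. For such $x$ the Hardy-Littlewood maximal function satisfies $\mathcal M\chi_Q(x)\gtrsim(2^nl_Q)^d$. Choose $0<\theta<\min(1,\tau,q)$ with $s+d+N>d/\theta$, and put $q_1=\min(1,q)$. Summing a geometric series in $n$, we bound the $\ell_q$-norm of these terms by a multiple of
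\[
 \Big(\sum_Q\big[l_Q^{-s}\|h_Q|F\|\,(\mathcal M\chi_Q(x))^{1/\theta}\big]^{q_1}\Big)^{1/q_1}.
\]
The Fefferman-Stein inequality in $L_{\tau/\theta}(\ell_{q_1/\theta})$ and the disjointness of the cubes complete the proof.
\end{proof}

\subsection{Correcting moments on the singular set}

Let $s>\sigma_q$ and suppose that $\beta:=\sigma_\tau-s\ge0$. Then $\tau<\min(1,q)$, so $\|\cdot|F\|^\tau$ is subadditive, and $d/\tau-s=d+\beta$. Lemma \ref{lem-sum} for a single cube gives
\begin{equation}\label{single}
 \|T_Ih|F\|\lesssim l_I^{d+\beta}\|h|F\|
\end{equation}
whenever $h$ is supported in a fixed ball and its moments of order at most $\beta$ vanish. Local means show that $\partial^\alpha\delta_y\in B^s_{\tau,\tau}\hookrightarrow F$ for $|\alpha|<\beta$.

Let $Q\in\W^*$ with $l_Q<1$, or let $Q\in\W$. Choose $y_Q$ with $|y_Q|\lesssim1$ and $x_Q+l_Qy_Q\in S$. For $f_Q\in F$ supported in $U$ put
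\begin{equation}\label{dirac}
 h_Q=f_Q-\sum_{|\alpha|<\beta}\frac{(-1)^{|\alpha|}}{\alpha!}\langle f_Q,(\cdot-y_Q)^\alpha\rangle\,\partial^\alpha\delta_{y_Q}.
\end{equation}
Then $T_Qh_Q=T_Qf_Q$ in $\Omega$ and $\|h_Q|F\|\lesssim\|f_Q|F\|$. The moments of $h_Q$ of order less than $\beta$ vanish.

\begin{prop}\label{prop-nonint}
Let $s>\sigma_q$ and $\sigma_\tau-s\notin\N_0$. If $\supp f_Q\subset U$ for all $Q$, then
\[
 \Big\|\sum_{Q\in\W^*}T_Qf_Q\Big|F^s_{\tau,q}(\Omega)\Big\|^\tau\lesssim\sum_{Q\in\W^*}l_Q^{d-s\tau}\|f_Q|F\|^\tau .
\]
\end{prop}

\begin{proof}
By completeness we may assume that the sum is finite. If $s>\sigma_\tau$, apply Lemma \ref{lem-sum} with $N=0$. Otherwise replace $f_Q$ by $h_Q$ from \eqref{dirac} whenever $l_Q<1$. Since $\beta$ is not an integer, \eqref{single} applies to $h_Q$. Now use subadditivity.
\end{proof}

\subsection{The weighted characterization}

For $s>\sigma_{\tau,q}$, part (i) of the next theorem is known; see \cite[Remark 2.3(iv)]{HSS}, where it is quoted from work of Scharf.

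\begin{thm}\label{thm-rloc}
Let $0<\tau<\infty$, $0<q\le\infty$ and $s>\sigma_q$.

(i) If $\sigma_\tau-s\notin\N_0$, then for every open $\Omega\subsetneq\R^d$ and all $u\in L_1^{\rm loc}(\Omega)$,
\begin{equation}\label{char}
 \|u|F^{s,\rloc}_{\tau,q}(\Omega)\|\sim\|u|F^s_{\tau,q}(\Omega)\|+\|\rho^{-s}u|L_\tau(\Omega)\| .
\end{equation}

(ii) If $\sigma_\tau-s\in\N_0$ and $\Omega=\R^d\setminus\R^\ell$ with $0\le\ell<d$, then \eqref{char} fails, even for $u\in C_0^\infty(\Omega)$.
\end{thm}

\begin{proof}
\textbf{Step 1:} The estimate ``$\gtrsim$'' in (i) follows from Proposition \ref{prop-nonint} and \eqref{Ltau}, both applied to $f_Q=T_Q^{-1}(\varphi_Qu)$.

\step{2} For the converse let $g\in F$ extend $u$. Fix $n_0\ge1$ such that $I\subset3Q$ whenever $j_I\ge j_Q+n_0$ and $\supp\psi_I$ meets $2Q$. Let $g_Q$ be the part of the wavelet expansion of $g$ formed by these wavelets. The wavelet characterization and bounded overlap give
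\[
 \sum_Ql_Q^{d-s\tau}\|T_Q^{-1}g_Q|F\|^\tau\lesssim\|g|F\|^\tau .
\]
On $O=(-1,1)^d$, the remainder $P_Q=T_Q^{-1}(u-g_Q)$ lies in the finite-dimensional space spanned by the restrictions of the scaling functions of level $n_0$. In particular $T_Q^{-1}g_Q$ is integrable on $O$. All quasi-norms on that space are equivalent, so \eqref{Ltau} yields
\[
 \|(T_Q^{-1}\varphi_Q)P_Q|F\|\lesssim\|P_Q|L_\tau(O)\|\lesssim\|T_Q^{-1}u|L_\tau(O)\|+\|T_Q^{-1}g_Q|F\| .
\]
The functions $T_Q^{-1}\varphi_Q$ are uniformly bounded multipliers of $F$. Hence the right-hand side also bounds $\|T_Q^{-1}(\varphi_Qu)|F\|$. Summation proves (i).

\step{3} Let $k=\sigma_\tau-s\in\N_0$, and write $x=(x',x'')\in\R^\ell\times\R^{d-\ell}$. Let $Q_j\in\W^*$ contain the point $2^{-j}e_d$, and put
\[
 u_j=l_{Q_j}^{-d-k}\,T_{Q_j}(\partial_d^k\eta).
\]
These functions are bounded in $F^{s,\rloc}_{\tau,q}(\Omega)$. Take a smooth $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Define
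\[
 \theta_i(x)=x_d^k\,\chi(|x'|)\,\chi(2^i|x''|),\qquad \Phi_j=\sum_{i=1}^{j-1}(\theta_i-\theta_{i+j+1}).
\]
Then $\Phi_j\in C_0^\infty(\Omega)$. On $Q_j$ we have $2^{-j-1}\le|x''|\le2^{-j+1}$, so $\Phi_j=(j-1)x_d^k$ there.

We claim that $2^{nk}\|\phi_n*\theta_i|L_\infty\|\lesssim2^{-|n-i|}$. For $n\ge i$ this follows from $|\partial^\alpha\theta_i|\lesssim2^{i(|\alpha|-k)}$ and the vanishing moments of $\phi$. For $n<i$ it follows from $|\theta_i|\lesssim2^{-ik}$ and the width $2^{-i}$ of the support. Thus $(\Phi_j)$ is bounded in $B^k_{\infty,\infty}=(B^{-k}_{1,1})'$. By \eqref{sobolev} we have $F\hookrightarrow B^{-k}_{1,1}$. So every extension $g$ of $u_j|_\Omega$ satisfies
\[
 \|g|F\|\gtrsim|\langle g,\Phi_j\rangle|=|\langle u_j,\Phi_j\rangle|=k!\,(j-1).\qedhere
\]
\end{proof}

\section{Embedding results}\label{sec-emb}

Let $m,a,s\in\R$, $0<p<\infty$ and $0<v,\tau,q\le\infty$, with $\tau<\infty$ if $A=F$. Put
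\[
 \frac1r=\Big(\frac1\tau-\frac1p\Big)_+,\qquad \lambda=s-a-d\Big(\frac1\tau-\frac1p\Big),\qquad \omega_j=2^{j\lambda}N_j^{1/r},
\]
where $\omega_j=0$ if $N_j=0$. The singular set enters only through the condition
\begin{equation}\label{W}
 (\omega_j)_{j\ge0}\in\ell_\kappa,\qquad \frac1\kappa=
 \begin{cases}(\frac1q-\frac1p)_+,&A=B\text{ and }s<m,\\[1mm] \frac1r,&\text{otherwise.}\end{cases}\tag{W}
\end{equation}
For $\tau<p$, \eqref{cork} and bounded overlap give
\begin{equation}\label{integral}
 \|\omega|\ell_r\|^r=\sum_{Q\in\W}l_Q^{\gamma}\sim\int_D\rho^{\gamma-d}\,dx,\qquad\gamma:=(a-s)r+d=-\lambda r .
\end{equation}
So $\omega\in\ell_r$ means $\rho^{a-s}\in L_r(D)$ if $\tau\le p$. It means $a-d/p\ge s-d/\tau$ if $\tau\ge p$.

\subsection{Necessary conditions}

\begin{prop}\label{prop-nec}
For any $S$, the embedding $\K^m_{a,p,v}(D)\hookrightarrow A^s_{\tau,q}(D)$ implies \eqref{L} and \eqref{W}.
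\end{prop}

\begin{proof}
\textbf{Step 1:} Take a ball $O\subset Q\cap G$ for some $Q\in\W$. Every element of $F^m_{p,v}(O)$ has an extension supported in $3Q$ with comparable quasi-norm. Thus $F^m_{p,v}(O)\hookrightarrow A^s_{\tau,q}(O)$, which is \eqref{L}.

\step{2} Let $\Lambda_{Q,n}$ be the set of cubes $I$ with $j_I=n$ and $I\cup\supp\psi_I\subset3Q\cap G$. By \eqref{cork} there is $n_0$ such that $\#\Lambda_{Q,n}\sim2^{(n-j_Q)d}$ for all $Q\in\W$ and $n\ge j_Q+n_0$. For a finitely supported sequence $t_Q\ge0$ and levels $n_Q\ge j_Q+n_0$ put
\[
 u=\sum_Q\xi_Q\sum_{I\in\Lambda_{Q,n_Q}}\psi_I,\qquad \xi_Q=t_Q\,l_Q^{a-d/p}\,2^{-(n_Q-j_Q)m}.
\]
Then $\|u|\K^m_{a,p,v}(D)\|\lesssim\|t|\ell_p\|$. These wavelets are supported in $D$. Hence every extension $g$ of $u|_D$ has $c_I(g)=c_I(u)\ge\xi_Q$ for $I\in\Lambda_{Q,n_Q}$.

Take $n_Q=j_Q+n_0$. The embedding, the wavelet characterization and the bounded overlap of the cubes $3Q$ give
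\begin{align}
 \|(2^{j_Q\lambda}t_Q)_Q|\ell_\tau\|&\lesssim\|t|\ell_p\|&&\text{if }A=F,\label{necF}\\
 \big\|\big(2^{j\lambda}\|t|\ell_\tau(\W_j)\|\big)_j\big|\ell_q\big\|&\lesssim\|t|\ell_p\|&&\text{if }A=B.\label{necB}
\end{align}
If $A=B$ and $s=m$, take all $n_Q$ equal to one large $n$ instead. The level $n$ of the Besov quasi-norm then gives \eqref{necF} in this case too.

\step{3} Let $b_j\ge0$ be finitely supported. If $\tau<p$, put $t_Q=b_jN_j^{-1/p}$ on $\W_j$. If $\tau\ge p$, put $t_Q=b_j$ on one cube of each nonempty $\W_j$, and $t_Q=0$ elsewhere. Then \eqref{necF} gives $\|\omega b|\ell_\tau\|\lesssim\|b|\ell_p\|$, and \eqref{necB} gives $\|\omega b|\ell_q\|\lesssim\|b|\ell_p\|$. The converse of H\"older's inequality yields \eqref{W}.
\end{proof}

In the sufficiency proofs we need only consider finite sums \eqref{rep}, because $p<\infty$ and the target spaces are complete. We shall use
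\begin{equation}\label{holder}
 l_Q^{d/\tau-s}\|f_Q|F^m_{p,v}\|=2^{j_Q\lambda}t_Q,\qquad \|(2^{j_Q\lambda}t_Q)_Q|\ell_\tau\|\le\|\omega|\ell_r\|\,\|t|\ell_p\| .
\end{equation}

\subsection{Singular sets in the boundary}

\begin{thm}\label{thm-boundary}
Let $D$ be a bounded Lipschitz domain and $S$ a nonempty closed subset of $\partial D$. For $A\in\{B,F\}$ and all parameters as above,
\[
 \K^m_{a,p,v}(D)\hookrightarrow A^s_{\tau,q}(D)
\]
holds if, and only if, \eqref{L} and \eqref{W} hold.
\end{thm}

\begin{proof}
By Proposition \ref{prop-nec} only sufficiency remains. Let $u$ be a finite sum \eqref{rep}.

\step{1} Each $Q\in\W$ lies within distance $\lesssim l_Q$ of $\partial D$. By the exterior cone condition there are balls
\[
 B_Q=B(x_Q+l_Qy_Q,\,cl_Q),\qquad |y_Q|\lesssim1,
\]
with a fixed $c\le\frac12$, such that $\dist(\cdot,D)\sim l_Q$ on $2B_Q$. These properties imply that the balls $2B_Q$ have bounded overlap.

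Fix a large $N$. Choose $\eta_\alpha\in C_0^\infty(B(0,c))$, $|\alpha|<N$, biorthogonal to the monomials of degree less than $N$. Put
\[
 h_Q=f_Q-\sum_{|\alpha|<N}\langle f_Q,(\cdot-y_Q)^\alpha\rangle\,\eta_\alpha(\cdot-y_Q),\qquad g=\sum_QT_Qh_Q .
\]
Then $g=u$ in $D$, and the moments of $h_Q$ of order less than $N$ vanish. The $cl_Q$-neighborhood of $\supp T_Qh_Q$ lies in $4Q\cup2B_Q$, so Lemma \ref{lem-sum} applies. In every target space satisfying \eqref{L}, the quasi-norm of $h_Q$ is at most a multiple of $\|f_Q|F^m_{p,v}\|$. Together with \eqref{holder}, this proves the theorem for $A=F$.

\step{2} Let $A=B$ and $\tau\le p$. If $s=m$, then Step 1 and \eqref{L} give
\[
 \K^m_{a,p,v}(D)\hookrightarrow F^m_{\tau,\max(\tau,v)}(D)\hookrightarrow B^m_{\tau,q}(D).
\]
If $s<m$, choose $0<\varepsilon<m-s$. Put $g_j=\sum_{Q\in\W_j}T_Qh_Q$ and $b_j=\|t|\ell_p(\W_j)\|$. Lemma \ref{lem-sum} and H\"older's inequality on $\W_j$ give $\|g_j|F^{s\pm\varepsilon}_{\tau,\tau}\|\lesssim2^{\pm j\varepsilon}\omega_jb_j$. Hence
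\[
 2^{ns}\|\phi_n*g_j|L_\tau\|\lesssim2^{-\varepsilon|n-j|}\omega_jb_j .
\]
Summing over $j$ and $n$, we get $\|g|B^s_{\tau,q}\|\lesssim\|\omega b|\ell_q\|\le\|\omega|\ell_\kappa\|\,\|t|\ell_p\|$.

\step{3} Let $A=B$ and $\tau>p$. By \eqref{L}, $s_1:=s+d/p-d/\tau\le m$. The pairs $(s_1,p)$ and $(s,\tau)$ have the same sequence $\omega$. If $s_1<m$, Step 2 gives the embedding into $B^{s_1}_{p,q}(D)$. If $s_1=m$, then $q\ge p$, and Step 1 gives the embedding into $F^m_{p,\infty}(D)$. In both cases \eqref{sobolev} finishes the proof.
\end{proof}

\begin{remark}\label{rem-dim}
(i) Suppose that $|\{x\in D:\rho(x)\le t\}|\sim t^{d-\delta}$ for $0<t<1$, where $0\le\delta<d$. This covers polytopes, for which $\delta=d-2$, and also Ahlfors regular fractal sets. Then $N_j\lesssim2^{j\delta}\lesssim\sum_{|i-j|\le C}N_i$. For $\tau<p$, condition \eqref{W} becomes
\[
 s-a<(d-\delta)\Big(\frac1\tau-\frac1p\Big),
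\]
with equality admitted exactly when $A=B$, $s<m$ and $q\ge p$. In particular \eqref{old} is the right condition for every $\tau>0$.

(ii) For $A=B$ and $s>\sigma_\tau$, the theorem holds for $D=G\setminus S$ with arbitrary $S$. Indeed, take $\varepsilon<s-\sigma_\tau$ in Step 2, and note that $s_1>\sigma_p$ in Step 3. Then Lemma \ref{lem-sum} applies throughout with $N=0$ and $h_Q=f_Q$.

(iii) Let $D$ be a Lipschitz polygon or polyhedron. Let $u\in\K^{m+1}_{a+1,2}(D)$, as is the case for the solutions of the elliptic problems in \cite[Proposition 2.1]{HSS}. For $\tau<2$ we obtain
\[
 u\in F^{m+1}_{\tau,2}(D)\ \text{ if }a+\tfrac2\tau>m+1,\qquad u\in B^{a+2/\tau}_{\tau,2}(D)\ \text{ if }a+\tfrac2\tau<m+1 .
\]
The second assertion attains the limiting smoothness. The first is stated in \cite[Theorem 4.14]{HSS}, but the embedding used there needs $m+1>\sigma_\tau$. For $d=3$ and $m\ge3a+5$, no $\tau$ meets both requirements. Theorem \ref{thm-boundary} supplies the missing range.
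\end{remark}

\subsection{Arbitrary singular sets}

If $S$ enters $G$, there may be no exterior balls near $S$. Theorem \ref{thm-rloc}(ii) shows that we cannot always pass through a refined localization space either. Nevertheless the criterion stays the same.

\begin{thm}\label{thm-general}
Let $D=G\setminus S$ with arbitrary $S$, and let $s>\sigma_q$. Exclude the two cases
\begin{itemize}
\item[(E1)] $\sigma_\tau-s\in\N_0$ and $p\le\tau$;
\item[(E2)] $s=\sigma_\tau$ and $|S\cap G|>0$.
\end{itemize}
Then $\K^m_{a,p,v}(D)\hookrightarrow F^s_{\tau,q}(D)$ holds if, and only if, \eqref{L} and \eqref{W} hold.
\end{thm}

We need an elementary quadrature lemma. Let $\mathcal P_k$ denote the polynomials of degree at most $k$, and let $n=\dim\mathcal P_k$.

\begin{lemma}\label{lem-quad}
Let $R,c>0$, and let $\Lambda$ be a linear functional on $\mathcal P_k$. There is $C$ with the following property. Every measurable $E\subset B(0,R)$ with $|E|\ge c$ contains points $y_1,\dots,y_n$ such that $\Lambda=\sum_ic_i\delta_{y_i}$ on $\mathcal P_k$, with $|c_i|\le C$.
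\end{lemma}

\begin{proof}
The function $V(y_1,\dots,y_n)=\det(y_i^\alpha)_{i\le n,|\alpha|\le k}$ is a nonzero polynomial. So there is $\varepsilon>0$ such that $\{|V|<\varepsilon\}\cap B(0,R)^n$ has measure less than $c^n$. Hence $|V|\ge\varepsilon$ at some point of $E^n$. Now apply Cramer's rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Assume \eqref{L} and \eqref{W}, and write $F=F^s_{\tau,q}$.

\step{1} \emph{Reductions.} If $\sigma_\tau-s\notin\N_0$, the embedding follows from Proposition \ref{prop-nonint} and \eqref{holder}. So let $k=\sigma_\tau-s\in\N_0$. Then $\tau<\min(1,p,q)$.

Suppose that $a\ge s$. Choose $\tau_1\in(\tau,p)$ with $\sigma_{\tau_1}-s\notin\N_0$. Condition \eqref{L} is the same for $\tau_1$ as for $\tau$, and \eqref{W} holds for $\tau_1$ because $\rho^{a-s}$ is bounded. Thus
\[
 \K^m_{a,p,v}(D)\hookrightarrow F^s_{\tau_1,q}(D)\hookrightarrow F^s_{\tau,q}(D).
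\]
From now on let $a<s$. The series in \eqref{integral} converges and has infinitely many terms, so
\[
 0<\gamma<d .
\]

\step{2} \emph{Isolating the moments of order $k$.} Let $u$ be a finite sum \eqref{rep}, and define $h_Q$ by \eqref{dirac}. Write
\[
 h_Q=\widetilde h_Q+\sum_{|\alpha|=k}c_{Q,\alpha}\,\partial^\alpha\eta,\qquad c_{Q,\alpha}=\frac{(-1)^k}{\alpha!}\langle h_Q,y^\alpha\rangle .
\]
All moments of $\widetilde h_Q$ up to order $k$ vanish. By subadditivity, \eqref{single} and \eqref{holder}, we have $\|\sum_QT_Q\widetilde h_Q|F\|\lesssim\|t|\ell_p\|$.

Fix $\alpha$ with $|\alpha|=k$, and put $\zeta_I=l_I^{-d-k}T_I(\partial^\alpha\eta)$ for dyadic cubes $I$. It remains to estimate, in $F^s_{\tau,q}(D)$, the function
\begin{equation}\label{w}
 w=\sum_{Q\in\W}\mu_Q\zeta_Q,\qquad \mu_Q=l_Q^{d+k}c_{Q,\alpha},\qquad|\mu_Q|\lesssim l_Q^{\gamma/r}t_Q .
\end{equation}
Note that $\langle\zeta_I,P\rangle=(-1)^k\partial^\alpha P$ for $P\in\mathcal P_k$. This number does not depend on $I$.

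\step{3} \emph{A summable family of ancestors.} Let $\mathcal A$ be the family of dyadic cubes containing some $Q\in\W$. For $I\in\mathcal A$ we have $\rho\lesssim l_I$ on $3I$. By \eqref{cork} there is $c_0>0$ with $|3I\cap G|\ge2c_0|I|$ for all $I\in\mathcal A$. Put
\[
 \mathcal G=\{I\in\mathcal A:|3I\cap D|\ge c_0|I|\}.
\]
Then $\W\subset\mathcal G$. Cubes $I\in\mathcal A\setminus\mathcal G$ satisfy $|3I\cap S\cap G|\ge c_0|I|$. Since (E2) is excluded, such cubes can exist only if $k\ge1$.

A point $x\in D$ lies in $3I$ for boundedly many $I\in\mathcal A$ of each level, and only if $l_I\gtrsim\rho(x)$. As $\gamma<d$, it follows that
\begin{equation}\label{tree}
 \sum_{I\in\mathcal G}l_I^\gamma\lesssim\int_D\ \sum_{I\in\mathcal G:\,x\in3I}l_I^{\gamma-d}\,dx\lesssim\int_D\rho^{\gamma-d}\,dx<\infty .
\end{equation}

\step{4} \emph{Moving the moments.} Let $\widehat I$ denote the dyadic parent of $I$. For $I\in\mathcal G$ define
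\[
 z_I=\begin{cases}
 \zeta_I,&l_I=1,\\
 \zeta_I-\zeta_{\widehat I},&l_I<1,\ \widehat I\in\mathcal G,\\
 \zeta_I-l_I^{-d-k}T_I\nu_I,&l_I<1,\ \widehat I\notin\mathcal G.
 \end{cases}
\]
Here $\nu_I=\sum_ic_i\delta_{y_i}$ comes from Lemma \ref{lem-quad}, with $\Lambda=\langle\partial^\alpha\eta,\cdot\rangle$ and $E=l_I^{-1}((3\widehat I\cap S)-x_I)$. Thus $T_I\nu_I$ is supported in $S$. The third case occurs only if $k\ge1$, so that $\|\nu_I|F\|\lesssim1$.

In the second and third cases, the distributions $l_I^{d+k}T_I^{-1}z_I$ are bounded in $F$, are supported in a fixed ball, and annihilate $\mathcal P_k$. By \eqref{single} we get $\|z_I|F\|\lesssim1$. This is also clear in the first case.

For $Q\in\W$ let $\mathcal C(Q)$ be the chain $Q,\widehat Q,\dots$ of successive ancestors, continued as long as it stays in $\mathcal G$. Telescoping gives $\zeta_Q=\sum_{I\in\mathcal C(Q)}z_I$ in $D$. We insert this into \eqref{w} and collect the coefficient of each $z_I$. Only then do we use subadditivity, which gives
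\begin{equation}\label{collect}
 \|w|F^s_{\tau,q}(D)\|^\tau\lesssim\sum_{I\in\mathcal G}\mu(I)^\tau,\qquad\mu(I)=\sum_{Q\in\W,\,Q\subset I}|\mu_Q| .
\end{equation}

\step{5} \emph{Summation.} Put $p_1=\min(1,p)>\tau$ and $1/r_1=1/\tau-1/p_1$. H\"older's inequality and \eqref{tree} give the first estimate below. The second uses $p_1\le1$, and the third uses $\gamma>0$:
\begin{align*}
 \Big(\sum_{I\in\mathcal G}\mu(I)^\tau\Big)^{p_1/\tau}
 &\lesssim\sum_{I\in\mathcal G}l_I^{-\gamma p_1/r_1}\mu(I)^{p_1}
 \le\sum_{Q\in\W}|\mu_Q|^{p_1}\sum_{I\supset Q}l_I^{-\gamma p_1/r_1}\\
 &\lesssim\sum_{Q\in\W}\big(l_Q^{-\gamma/r_1}|\mu_Q|\big)^{p_1}
 \lesssim\sum_{Q\in\W}\big(l_Q^{\gamma(1/p_1-1/p)}t_Q\big)^{p_1}.
\end{align*}
By H\"older's inequality and \eqref{integral}, the last sum is at most a multiple of $\|t|\ell_p\|^{p_1}$. In view of \eqref{collect}, the proof is complete.
\end{proof}

\begin{cor}\label{cor-main}
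Let $m\in\N$, $a\in\R$, $1<p<\infty$ and $0<\tau<\infty$. If $|S\cap G|=0$ or $m\ne\sigma_\tau$, then \eqref{new} holds.
\end{cor}

\begin{proof}
Use Lemma \ref{lem-K} and Theorem \ref{thm-general} with $s=m$ and $q=v=2$. Then $\sigma_q=0$, and \eqref{L} means $\tau\le p$. Case (E1) cannot occur, since $\sigma_\tau\ge m$ forces $\tau<1<p$.
\end{proof}

We can now prove the conjecture of \cite[Remark 4.11]{HSS}. It holds whichever side of \eqref{char} is taken as the definition of the refined localization space.

\begin{cor}\label{cor-conj}
Let $\Omega=\R^d\setminus\R^\ell$ with $0\le\ell<d$. Let $m\in\N$, $1<p<\infty$ and $0<\tau<\infty$, and assume \eqref{old} with $\delta=\ell$. For all $u\in\K^m_{a,p}(\Omega)$ vanishing outside $B(0,R)$,
\[
 \|u|F^{m,\rloc}_{\tau,2}(\Omega)\|+\|u|F^m_{\tau,2}(\Omega)\|+\|\rho^{-m}u|L_\tau(\Omega)\|\le C_R\,\|u|\K^m_{a,p}(\Omega)\| .
\]
\end{cor}

\begin{proof}
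Take $G=B(0,R+1)$. Then \eqref{old} says that $\tau\le p$ and $\rho^{a-m}\in L_r(D)$. The first term is bounded by \eqref{holder} with $f_Q=T_Q^{-1}(\varphi_Qu)$, and the third by H\"older's inequality. For the second, take the extension of $u|_D$ given by Corollary \ref{cor-main}. Multiply it by a function in $C_0^\infty(G)$ which equals $1$ on $B(0,R)$.
\end{proof}

\subsection{The excluded cases}

Neither exception in Theorem \ref{thm-general} can be dropped. For (E1) take $G=B(0,4)$, $S=\R^\ell$ and $a=s-d/\tau+d/p$, so that \eqref{W} holds. The functions $u_j$ from the proof of Theorem \ref{thm-rloc} are bounded in $\K^m_{a,p,v}(D)$ for every $m$, but unbounded in $F^s_{\tau,q}(D)$. The next proposition deals with (E2).

\begin{prop}\label{prop-counter}
Let $0<\tau<\min(1,p)$ and $s=\sigma_\tau$. There are $a\in\R$ and an open set $D\subset G=(0,1)^d$ such that, with $S=\R^d\setminus D$, we have $\rho^{a-s}\in L_r(D)$ but $\K^m_{a,p,v}(D)\not\hookrightarrow F^s_{\tau,q}(D)$ for all $m,v,q$.
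\end{prop}

\begin{proof}
\textbf{Step 1:} Fix $0<\vartheta<\min(1,s)$. Choose $\gamma\in(d-1,d)$ with $d(d/\gamma-1)<\vartheta\tau$, and put $a=s+(\gamma-d)/r$. For $n\ge1$ divide $[0,1)^d$ into dyadic cells of side $H_n$. Let $D_n$ be the union of the open balls of radius
\[
 \varepsilon_n=(2^{-n}H_n^d)^{1/\gamma}
\]
about their centers, and let $D=\bigcup_nD_n$. We choose $H_n$ inductively so small that
\begin{itemize}
\item[(a)] $\log(H_n/\varepsilon_n)\ge2^{n+1}$ and $(H_n/\varepsilon_n)^dH_n^{\vartheta\tau}\le1/n$;
\item[(b)] $|D_n|\le2^{-n}|B(0,\varepsilon_i)|$ for all $i<n$;
\item[(c)] at least half of the cells of side $H_n$ miss $D_1\cup\dots\cup D_{n-1}$.
\end{itemize}
Conditions (a) and (b) can be met by the choice of $\gamma$. Condition (c) can be met because, by (a), the earlier sets form a finite union of balls of measure less than $1/4$.

On each of our balls, $\rho$ is at least the distance to its boundary. Since $-1<\gamma-d<0$,
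\[
 \int_D\rho^{\gamma-d}\,dx\lesssim\sum_nH_n^{-d}\varepsilon_n^\gamma=\sum_n2^{-n}<\infty .
\]

\step{2} We show that extensions from $D$ are unique on $G$. Let $f\in F^s_{\tau,q}$ vanish in $D$. By \eqref{sobolev}, $f\in B^0_{1,\tau}\subset L_1$. If $J$ is a cell of side $H_n$ and $O\subset J$ is its ball, then
\[
 \int_J|f|^\tau dx=\frac1{|O|}\int_J\int_O|f(x)-f(z)|^\tau\,dz\,dx .
\]
Sum over $J$, and use \eqref{diff} and (a). This gives $\int_G|f|^\tau\lesssim(H_n/\varepsilon_n)^dH_n^{\vartheta\tau}\to0$. Thus $f=0$ in $G$.

\step{3} Let $Z_n$ be the set of centers of the cells in (c), and put
\[
 u_n=\sum_{z\in Z_n}\eta\big((\cdot-z)/\varepsilon_n\big).
\]
By (b) and (c), $B(z,2\varepsilon_n)\not\subset D$ for $z\in Z_n$. So $\rho\sim\varepsilon_n$ on $\supp u_n$. The choice $f_Q=T_Q^{-1}(\varphi_Qu_n)$ gives
\[
 \|u_n|\K^m_{a,p,v}(D)\|\lesssim H_n^{-d/p}\varepsilon_n^{d/p-a}.
\]
By Step 2, every extension $g\in F^s_{\tau,q}$ of $u_n|_D$ equals $u_n$ in $G$. Let $z\in Z_n$ and $C\varepsilon_n\le|x-z|\le H_n/C$, with $C$ large. Choose $j$ such that $2^j|x-z|$ is comparable to a small constant. Since $\phi(0)\ne0$ and $s+d=d/\tau$,
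\[
 2^{js}|\phi_j*g(x)|\gtrsim2^{j(s+d)}\varepsilon_n^d\sim\varepsilon_n^d\,|x-z|^{-d/\tau}.
\]
For large $n$, integration yields $\|g|F^s_{\tau,q}\|^\tau\gtrsim H_n^{-d}\varepsilon_n^{d\tau}\log(H_n/\varepsilon_n)$. As $d-d/p+a=\gamma/r$, we conclude that
\[
 \frac{\|u_n|F^s_{\tau,q}(D)\|}{\|u_n|\K^m_{a,p,v}(D)\|}\gtrsim(H_n^{-d}\varepsilon_n^\gamma)^{1/r}\,2^{n/\tau}=2^{n/p}\longrightarrow\infty .\qedhere
\]
\end{proof}

\begin{remark}
We do not give a substitute for \eqref{W} in the cases (E1) and (E2). For $S\not\subset\partial G$ we also leave aside $F$-spaces with $s\le\sigma_q$ and $B$-spaces with $s\le\sigma_\tau$. None of these cases occurs in the embedding theorem or the conjecture of \cite{HSS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CKLL} P.A. Cioica, K.-H. Kim, K. Lee, F. Lindner, On the $L_q(L_p)$-regularity and Besov smoothness of stochastic parabolic equations on bounded Lipschitz domains, Electron. J. Probab. 18 (2013).

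\bibitem{DD} S. Dahlke, R. DeVore, Besov regularity for elliptic boundary value problems, Comm. Partial Differential Equations 22 (1997), 1--16.

\bibitem{FJ} M. Frazier, B. Jawerth, A discrete transform and decompositions of distribution spaces, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{H1} M. Hansen, Nonlinear approximation rates and Besov regularity for elliptic PDEs on polyhedral domains, Found. Comput. Math. 15 (2015), 561--589.

\bibitem{H2} M. Hansen, New embedding results for Kondratiev spaces and application to adaptive approximation of elliptic PDEs, SAM Report, ETH Z\"urich, 2014.

\bibitem{HSS} M. Hansen, B. Scharf, C. Schneider, Relations between Kondratiev spaces and refined localization Triebel-Lizorkin spaces, arXiv:2404.17359.

\bibitem{HS1} M. Hansen, C. Schneider, Refined localization spaces, Kondratiev spaces with fractional smoothness and extension operators, arXiv:2405.06316.

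\bibitem{HS2} M. Hansen, C. Schneider, Embeddings and pointwise multiplication in Kondratiev spaces on polyhedral type domains, Z. Anal. Anwend. 44 (2025), 35--77.

\bibitem{Lo} S.V. Lototsky, Sobolev spaces with weights in domains and boundary value problems for degenerate elliptic equations, Methods Appl. Anal. 7 (2000), 195--204.

\bibitem{Mi} A. Miyachi, $H^p$ spaces over open subsets of $\R^n$, Studia Math. 95 (1990), 205--228.

\bibitem{Ry} V.S. Rychkov, On a theorem of Bui, Paluszy\'nski, and Taibleson, Proc. Steklov Inst. Math. 227 (1999), 280--292.

\bibitem{Sh} S. Shaabani, Extension domains for Hardy spaces, Studia Math. 272 (2023), 139--158.

\bibitem{ST} W. Sickel, H. Triebel, H\"older inequalities and sharp embeddings in function spaces of $B^s_{pq}$ and $F^s_{pq}$ type, Z. Anal. Anwend. 14 (1995), 105--140.

\bibitem{St} E.M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.

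\bibitem{Tr92} H. Triebel, Theory of Function Spaces II, Birkh\"auser, 1992.

\bibitem{Tr08} H. Triebel, Function Spaces and Wavelets on Domains, European Mathematical Society, 2008.

\end{thebibliography}

\end{document}
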